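\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Paragraph}[equation]{}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathrm H}
\newcommand{\Zt}{\widehat{\Z}'(1)}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\car}{\operatorname{char}}

\begin{document}

\title[Galois Groups of Maximal Subfields]
{Galois Groups of Maximal Subfields over the Function Field of a $p$-Adic Curve}
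\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the function field of a curve over a local field $K$ of residue characteristic $p$.
We determine the finite groups of order prime to $p$ that are $F$-admissible, that is, that occur as
the Galois group of a maximal subfield of an $F$-division algebra.
The criterion is an explicit condition on the Sylow subgroups, and involves $F$ only through a single
power of $p$. When $K$ has characteristic $p$ we determine all $F$-admissible groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F$ be a field. A finite group $G$ is {\it $F$-admissible} if some central $F$-division algebra has a
maximal subfield that is Galois over $F$ with group $G$. The problem of determining the admissible groups
of a given field, which refines the inverse Galois problem, goes back to Schacher \cite{Sch68}.
He showed that a $\Q$-admissible group has metacyclic Sylow subgroups, and Sonn proved the converse for
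solvable groups \cite{Son83}.

Complete answers are known for some two-dimensional fields.
If $F$ is the function field of a curve over a complete discretely valued field with {\it algebraically closed}
residue field, then a group of order prime to the residue characteristic is $F$-admissible exactly when
its Sylow subgroups are abelian of rank at most two, by Harbater, Hartmann, and Krashen \cite{HHK11}.
Neftin and Paran proved an analogue for two-dimensional complete local domains \cite{NP10}, and Davidov
removed the restriction on the order for curves in equal characteristic \cite{Dav}.

Now let $F$ be the function field of a curve over a $p$-adic field $K$, and let $G$ have order prime to $p$.
The closest earlier work is that of Reddy and Suresh \cite{RS13}. They showed that if $G$ is $F$-admissible
then each Sylow subgroup has a series $P\supset P_1\supset P_2$ with $P/P_1$ and $P_2$ cyclic and
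$P_1/P_2$ metacyclic. In the other direction, they showed that $G$ is $F$-admissible if its Sylow subgroups are
abelian of rank at most four and $K$ contains the $|G|$-th roots of unity.
To our knowledge the gap between these conditions has not been closed for any such $F$.

In this paper we close it for every $F$. We attach to $F$ a power $q_F$ of $p$,
which is the order of the residue field of $K$ if the curve has a rational point.
We prove in Theorem~\ref{main} that $G$ is $F$-admissible if and only if for each prime $\ell\neq p$
a Sylow $\ell$-subgroup $P$ contains elements $x,y,\sigma$ such that
\[
xy=yx,\qquad \sigma x\sigma^{-1}=x^\gamma,\qquad \sigma y\sigma^{-1}=y^\gamma
\]
for some power $\gamma$ of $q_F$, the subgroup $\langle x,y,\sigma\rangle$ is normal with cyclic quotient,
and every element of $P$ acts on $x$ by raising it to a power of $q_F$.
Nothing is assumed about roots of unity.
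When $K$ is a local field of characteristic $p$ the same criterion holds for {\it all} finite groups.
For $K$ of characteristic zero and $|G|$ divisible by $p$ we prove that the condition is necessary,
but it is not sufficient (Remark~\ref{wild}), and we leave that case open.

It follows that a group of order prime to $p$ is admissible if its Sylow $\ell$-subgroups
are metacyclic, abelian of rank at most four, or of order at most $\ell^4$.
It also follows that the necessary condition of \cite{RS13} is not sufficient.
For each odd prime $\ell\neq p$ we give a group of order $\ell^6$ that satisfies that condition, and that is
$\Q_p(t)$-admissible precisely when $p^{\ell-1}\not\equiv1\pmod{\ell^2}$.

The construction is based on an idea of Brussel, McKinnie, and Tengan \cite{BMT}.
To write a Brauer class over $F$ as a sum of two cyclic classes, they divide the components of the closed fiber of a model
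into two families. They put the characters they need on one family, use the Grunwald--Wang theorem to
find characters on the other that match at the nodes, and lift the result to $F$.
We do this with a nonabelian Galois extension, coupled to a Brauer class that it splits, in place of a character.
One component carries a division algebra with the desired maximal subfield, and an adjacent component absorbs
what the first leaves at the node. The Grunwald--Wang theorem is not available for such data.
We replace it by a statement that allows one rational function field to be exchanged for a larger one,
which costs nothing because the components are exceptional curves.

Several other ideas are borrowed. We lift by field patching \cite{HH10},
and assemble $G$ from its Sylow subgroups as in \cite{HHK11}.
We climb a central series as in the Scholz--Reichardt method, and kill the obstructions by a rational
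change of variable, a device used by Mestre \cite{Mes94}.
The proof of necessity refines the argument of \cite{RS13}.

\section{Background and Conventions}

\begin{Paragraph}{\bf General Conventions.}\label{conventions}
Throughout, $p$ and $\ell$ are distinct primes, and all fields have characteristic $0$ or $p$.
We write $\GG_E$ for the absolute Galois group of a field $E$. Homomorphisms of profinite groups are continuous.
A character $\chi\in\HH^1(E,\Q/\Z)$ has order $|\chi|$ and defines a cyclic extension $E(\chi)$,
and $(t)\cdot\chi\in\Br(E)$ denotes the cyclic class attached to $\chi$ and $t\in E^*$.

If $\kappa$ is a global function field and $w$ is a place, then $\kappa_w$ is the completion.
We use the Albert--Brauer--Hasse--Noether theorem in the following form.
A class in $\Br(\kappa)$ is determined by its local invariants, and its index is the least common multiple of their orders.
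Every finitely supported family of invariants with sum zero occurs.
Under a finite extension the invariants are multiplied by the local degrees.
\end{Paragraph}

\begin{Paragraph}{\bf Pairs.}\label{pairs}
Let $G$ be a finite group. A {\it $G$-pair} $(\rho,\alpha)$ over $E$ consists of a homomorphism
$\rho:\GG_E\to G$, taken up to conjugacy, and a class $\alpha\in\Br(E)$ that is split by the fixed field of $\ker\rho$.
Its {\it index} is $\ind(\alpha)$, which divides the order of the image of $\rho$.
Thus $G$ is $E$-admissible if and only if there is a $G$-pair over $E$ of index $|G|$.
Pairs restrict to field extensions, and a pair for a subgroup of $G$ is a $G$-pair.
A pair is {\it trivial} if $\rho$ is trivial, in which case $\alpha=0$.

The homomorphism $\rho$ defines a $G$-Galois $E$-algebra $L$, and $\alpha$ is represented by a central simple algebra
$A$ of degree $|G|$ that contains $L$. By the Skolem--Noether theorem for maximal \'etale subalgebras,
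the pair determines the inclusion $L\subset A$, together with the action of $G$ on $L$, up to isomorphism.
\end{Paragraph}

\begin{Paragraph}{\bf Tame Quotients.}\label{tame}
Let $P$ be an $\ell$-group of order $N$, and let $\GG_E\to\Pi$ be a surjection through which the action on $\mu_N$ factors.
A homomorphism $\rho:\Pi\to P$, together with a class in $\HH^2(\Pi,\mu_N)$ that vanishes on $\ker\rho$,
inflates to a $P$-pair over $E$.
If the kernel of $\GG_E\to\Pi$ is a pro-$p$ group then every $P$-pair over $E$ arises in this way.
Indeed, any homomorphism to $P$ is then trivial on this kernel, and inflation is an isomorphism on $\HH^2(-,\mu_N)$ for $\Pi$
and all of its open subgroups.

Suppose $E$ is a henselian discretely valued field with uniformizer $t$ and residue field $\kappa$ of characteristic $p$.
Set $\Zt=\varprojlim_{p\nmid m}\mu_m$. A compatible system of prime-to-$p$ roots of $t$ determines a surjection
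\begin{equation}\label{tamequotient}
\GG_E\longrightarrow\Zt\rtimes\GG_\kappa
\end{equation}
with pro-$p$ kernel, where $\GG_\kappa$ acts through the cyclotomic character.
If $\kappa$ is finite, the Frobenius acts on $\Zt$ as the $|\kappa|$-th power.
A pair over $\kappa$ inflates to a pair over $E$, which we call {\it unramified}.

Suppose $E$ is complete. The group $\Br(\kappa)$ injects into $\Br(E)$, and each $\ell$-primary class has a Witt decomposition
$\alpha=\alpha_0+(t)\cdot\chi$, with $\alpha_0\in\Br(\kappa)$ and {\it residue} $\chi\in\HH^1(\kappa,\Q/\Z)$.
Over an extension with ramification index $e$ the residue is the restriction of $e\chi$.
We have the index formula \cite[Theorem 5.15]{JW90}
\begin{equation}\label{indexformula}
\ind(\alpha)=|\chi|\cdot\ind\big((\alpha_0)_{\kappa(\chi)}\big).
\end{equation}
\end{Paragraph}

\begin{Paragraph}{\bf Basic Setup.}\label{setup}
Let $K$ be a nonarchimedean local field whose residue field $k$ has characteristic $p$, and let $F$ be a
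finitely generated extension of $K$ of transcendence degree one.
A {\it model} is a regular projective flat curve $X$ over the valuation ring of $K$, with function field $F$,
whose reduced closed fiber $C$ has regular components $C_i$ and normal crossings.
Models exist, and any divisor acquires normal crossings after blowing up closed points \cite[Sections 8.3, 9.2]{Liu}.

For a point $\xi\in C$ let $F_\xi$ be the fraction field of the completed local ring of $X$ at $\xi$.
Let $\eta_i$ be the generic point of $C_i$. For a closed point $z\in C_i$ let $F_{i,z}$ be the completion
of $F_z$ along $C_i$. It contains $F_{\eta_i}$, and its residue field is $\kappa(C_i)_z$.

Let $\nu$ be the greatest common divisor of the degrees $[\kappa(z):k]$ of the closed points of $X$, and set
\[q_F=|k|^\nu.\]
Blowing up a closed point does not change $\nu$, so $q_F$ is independent of $X$.
If $F$ has a $K$-rational place then $q_F=|k|$.
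\end{Paragraph}

\begin{Paragraph}{\bf Patching.}\label{patching}
Let $\mathcal P$ be a finite set of closed points of $C$ that contains the singular points and meets every component.
Put $U_i=C_i\setminus\mathcal P$. Let $F_{U_i}\subset F_{\eta_i}$ be the fraction field of the completion,
with respect to a uniformizer of $K$, of the ring of functions regular at all points of $U_i$.
We use three results of Harbater, Hartmann, and Krashen.
\begin{enumerate}[\rm a)]
\item
Base change is an equivalence of tensor categories from finite-dimensional $F$-vector spaces to families of
finite-dimensional vector spaces over the $F_{U_i}$ and the $F_z$ ($z\in\mathcal P$), equipped with isomorphisms
over the fields $F_{i,z}$ (\cite{HH10}, \cite[Corollary 3.4]{HHK15}).
\item
As $\mathcal P$ grows, the union of the $F_{U_i}$ is a henselian discretely valued field with completion $F_{\eta_i}$
(\cite[Lemma 3.2.1]{HHK14}).
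\item
The index of $\alpha\in\Br(F)$ is the least common multiple of the indices of the $\alpha_{F_\xi}$,
as $\xi$ runs over all points of $C$ (\cite[Theorem 5.1]{HHK09}, \cite[Theorem 9.11]{HHK15}).
\end{enumerate}
\end{Paragraph}

\begin{Definition}\label{type}
Let $q$ be a power of $p$. Call an integer {\it allowed} if it is a power of $q$ and is congruent to $1$ modulo $\ell$.
A finite $\ell$-group $P$ has {\it type $q$} if there are $x,y,\sigma\in P$ and an allowed integer $\gamma$ such that
\begin{enumerate}[\rm a)]
\item $xy=yx$, $\sigma x\sigma^{-1}=x^\gamma$, and $\sigma y\sigma^{-1}=y^\gamma$;
\item $H=\langle x,y,\sigma\rangle$ is normal in $P$, and $P/H$ is cyclic;
\item every conjugate of $x$ in $P$ is $x^{\gamma'}$ for some allowed $\gamma'$.
\end{enumerate}
\end{Definition}

The congruence is automatic in the following sense. If $g\neq1$ is conjugate to $g^\gamma$ in an $\ell$-group,
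then $\gamma\equiv1\pmod\ell$. So if (a) holds for a power $\gamma$ of $q$ that is not allowed, then $x=y=1$ and we may take $\gamma=1$.

\section{Gluing Pairs}

We show that pairs given along the components of $C$ come from a pair over $F$ as soon as they match at the nodes.
The lemma is a version for pairs of the comparison of Witt decompositions in \cite[Section 2]{BMT}.

\begin{Lemma}\label{local}
Assume \eqref{setup}. Let $z\in C_i$ be a closed point, and let $t,s$ be regular parameters at $z$ such that $t$ defines $C_i$.
Let $\Pi_z$ be the Galois group of the extension of $F_z$ generated by all prime-to-$p$ roots of $1$, $t$, and $s$.
Then
\[\Pi_z=\Zt^2\rtimes\GG_{\kappa(z)},\]
and for any $\ell$-group $P$, every $P$-pair over $F_{i,z}$ is the restriction of a $P$-pair over $F_z$.
\end{Lemma}

\begin{proof}
By Kummer theory $\Pi_z$ embeds in the displayed group.
The field $F_{i,z}$ has uniformizer $t$, and its residue field is a local field whose uniformizer is the image of $s$.
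Applying \eqref{tamequotient} twice shows that $\GG_{F_{i,z}}$ maps onto the displayed group with pro-$p$ kernel.
This map factors through $\GG_{F_z}\to\Pi_z$, which gives the equality.
By \eqref{tame} a $P$-pair over $F_{i,z}$ is inflated from $\Pi_z$, and we may inflate it to $F_z$ instead.
\end{proof}

\begin{Theorem}\label{glue}
Assume \eqref{setup}. Let $G$ be a finite group, and let $\mathcal S$ be a finite set of closed points of $C$ containing the singular points.
Suppose given
\begin{enumerate}[\rm i)]
\item for each $i$, a $P_i$-pair over $F_{\eta_i}$, where $P_i\leq G$ has prime power order not divisible by $p$;
\item for each $z\in\mathcal S$, a $G$-pair over $F_z$.
\end{enumerate}
Suppose these agree, as $G$-pairs, over $F_{i,z}$ whenever $z\in\mathcal S\cap C_i$.
Then there is a $G$-pair over $F$ that restricts to all of them.
\end{Theorem}

\begin{proof}
The henselian field of \eqref{patching}(b) has the same quotient \eqref{tamequotient} as its completion $F_{\eta_i}$.
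By \eqref{tame} the $i$-th pair descends to that field, and hence to $F_{U_i}$ for all sufficiently large $\mathcal P\supset\mathcal S$.
Fix one $\mathcal P$ that works for every $i$.
A point $z\in\mathcal P\setminus\mathcal S$ lies on a single $C_i$, and Lemma~\ref{local} provides a pair over $F_z$
that agrees with the $i$-th pair over $F_{i,z}$.

Represent the pairs over the $F_{U_i}$ and the $F_z$ by inclusions of $G$-Galois algebras into central simple algebras of degree $|G|$,
as in \eqref{pairs}. These become isomorphic over each $F_{i,z}$, and we choose isomorphisms.
By \eqref{patching}(a) they come from an inclusion of $F$-algebras $L\subset A$, with an action of $G$ on $L$.
After a field extension $L$ is $G$-Galois and $A$ is central simple of degree $|G|$, so the same holds over $F$.
Since $L$ is a maximal \'etale subalgebra it splits $A$, and we obtain the required pair.
\end{proof}

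\section{Pairs on the Projective Line}

\begin{Paragraph}{\bf Neutral Extensions.}\label{neutral}
Let $\FF$ be a finite field of characteristic $p$ with $|\FF|\equiv1\pmod\ell$, and let $\kappa=\FF(u)$.
Let $S$ be a finite set of places of $\kappa$. Fix an extension of each $w\in S$ to a separable closure.
This determines a decomposition group $\GG_w\leq\GG_\kappa$, and a place, again called $w$, of every finite separable extension.

We call such an extension $\kappa'$ {\it $S$-neutral} if it is a rational function field over a finite field $\FF'$,
the degree $[\FF':\FF]$ is prime to $\ell$, and $\kappa'_w=\kappa_w\FF'$ for all $w\in S$.
A tower of $S$-neutral extensions is $S$-neutral.
Since the local degrees at $S$ are prime to $\ell$, passing to $\kappa'$ changes neither the image of a homomorphism from $\GG_w$ to an $\ell$-group,
nor the order of an $\ell$-primary class in $\Br(\kappa_w)$.
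\end{Paragraph}

\begin{Lemma}\label{kill}
Assume \eqref{neutral}. Let $\lambda/\kappa$ be a finite Galois extension, and let $\delta\in\Br(\lambda)$ be an $\ell$-primary class
whose invariants vanish at all places above $S$. Then $\delta_{\lambda\kappa'}=0$ for some $S$-neutral extension $\kappa'/\kappa$.
\end{Lemma}

\begin{proof}
Let $\Sigma$ be a finite set of places disjoint from $S$. We claim there is an $S$-neutral extension in which
every place above $\Sigma$ has residue degree divisible by $\ell$.

After a constant extension of degree prime to $\ell$ and a change of coordinate, we may assume that $u$ is regular at all $w\in S\cup\Sigma$.
Let $\FF_w$ be the residue field at $w$, and let $u_w\in\FF_w$ be the value of $u$.
Put $c_w=1$ for $w\in S$, and choose $c_w\in\FF_w^*\setminus\FF_w^{*\ell}$ for $w\in\Sigma$.
The equations
\[u_w-a=c_w\,y_w^\ell\qquad(w\in S\cup\Sigma)\]
define a curve $Y$ over $\FF$, where $a\in\mathbb A^1$ and $y_w$ lies in the Weil restriction of $\mathbb G_m$ from $\FF_w$ to $\FF$.
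Over the algebraic closure, $Y$ is the cover of an open subset of the $a$-line obtained by extracting $\ell$-th roots of the
functions $u_j-a$, where $u_j$ runs through the conjugates of the $u_w$.
The $u_j$ are distinct, so $Y$ is geometrically irreducible by Kummer theory.

By Weil's estimate $Y$ has a point over the extension $\FF'$ of degree $r$, for every large $r$.
Take $r$ to be a prime that divides neither $\ell$ nor any $[\FF_w:\FF]$.
Then $\FF_w\otimes\FF'$ is a field, and for $w\in\Sigma$ the element $c_w$ is not an $\ell$-th power in it.
If $a$ is the coordinate of the point, then $\FF'((u-a)^{1/\ell})$ is a rational function field.
In its extension over $\FF'(u)$ the places of $S$ split completely and those of $\Sigma$ are inert. This proves the claim.

Now let $\Sigma$ consist of the places below those at which $\delta$ has nonzero invariant.
Apply the claim $m$ times, each time replacing $\Sigma$ by the set of all places above it.
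In the resulting extension $\kappa'$ all local degrees above $\Sigma$ are divisible by $\ell^m$.
The local degrees of $\lambda/\kappa$ divide $[\lambda:\kappa]$.
So for large $m$ the local degrees of $\lambda\kappa'/\lambda$ above $\Sigma$ are divisible by the order of $\delta$,
and then $\delta_{\lambda\kappa'}=0$ by \eqref{conventions}.
\end{proof}

The next lemma takes the place of the Grunwald--Wang theorem.

\begin{Lemma}\label{grunwald}
Assume \eqref{neutral}. Let $P\to\Omega$ be a surjection of finite $\ell$-groups, and let $\bar\rho:\GG_\kappa\to\Omega$ be a homomorphism.
For each $w\in S$ let $\rho_w:\GG_w\to P$ be a lift of $\bar\rho|_{\GG_w}$.
Then after an $S$-neutral extension of $\kappa$ there is a lift $\rho:\GG_\kappa\to P$ of $\bar\rho$ that restricts to $\rho_w$ for all $w\in S$.
\end{Lemma}

\begin{proof}
We induct on the order of the kernel of $P\to\Omega$. If this kernel is nontrivial, it contains a subgroup $Z$ of order $\ell$ that is central in $P$.
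By induction we may assume the problem is solved for $P/Z$.
The obstruction to lifting that solution to $P$ lies in $\HH^2(\kappa,Z)$, which is the $\ell$-torsion of $\Br(\kappa)$ because $\mu_\ell\subset\FF$.
It vanishes at each $w\in S$, since $\rho_w$ is a local lift.
By Lemma~\ref{kill} it vanishes over an $S$-neutral extension, and we may assume a lift $\rho$ exists.

On $\GG_w$ the lifts $\rho$ and $\rho_w$ differ by an element of $\HH^1(\kappa_w,Z)\simeq\kappa_w^*/\kappa_w^{*\ell}$.
By weak approximation these elements come from one element of $\HH^1(\kappa,Z)$, and we use it to correct $\rho$.
\end{proof}

\begin{Proposition}\label{outer}
Let $\FF$ be as in \eqref{neutral}, let $P$ be an $\ell$-group, and suppose given a $P$-pair over the completion $\FF((u))$ of $\FF(u)$ at the place $0$.
Then over some $\{0,\infty\}$-neutral extension of $\FF(u)$ there is a $P$-pair that restricts to the given pair at $0$ and is trivial at $\infty$.
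\end{Proposition}

\begin{proof}
By Lemma~\ref{grunwald} with $\Omega=1$, after a neutral extension there is a homomorphism $\rho$ with the prescribed restrictions at $0$ and $\infty$.
Let $\alpha$ have the prescribed invariant at $0$, the opposite invariant at a third place, and all other invariants zero.
Over the fixed field of $\ker\rho$, the invariants of $\alpha$ above $0$ and $\infty$ vanish, because the local data are pairs.
By Lemma~\ref{kill}, $(\rho,\alpha)$ becomes a pair after another neutral extension.
\end{proof}

\begin{Paragraph}{\bf Groups of Type $q$.}\label{typedata}
Let $P$ be a nontrivial $\ell$-group of type $q$, with $x,y,\sigma,\gamma,H$ as in Definition~\ref{type}. Set
\[I=\langle x\rangle,\qquad e=|I|,\qquad n=[H:I],\qquad f=[P:H],\qquad N=|P|=enf.\]
Define $\omega:P\to(\Z/e)^*$ by $gxg^{-1}=x^{\omega(g)}$.
The allowed integers form a cyclic $\ell$-subgroup $\Gamma$ of $(\Z/N)^*$. Let $\Gamma_P\leq\Gamma$ be the preimage of $\omega(P)$.
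It maps onto $\omega(P)$ by Definition~\ref{type}(c), and it contains $\gamma$ by Definition~\ref{type}(a).
Fix an isomorphism $\mu_e\simeq I$, and let $\iota:\Zt\to I$ be the induced surjection.
\end{Paragraph}

\begin{Proposition}\label{inner}
Assume \eqref{typedata}, and let $\FF_0$ be a finite field of characteristic $p$ whose order generates $\Gamma_P$.
Then there is an extension $\FF/\FF_0$ of degree prime to $\ell$, and over $\kappa=\FF(u)$ there are a homomorphism $\rho:\GG_\kappa\to P$,
a character $\chi$, and a class $\alpha_0\in\Br(\kappa)$, with the following properties.
\begin{enumerate}[\rm a)]
\item
$\omega\circ\rho$ is the cyclotomic character modulo $e$, and $e\chi$ vanishes on $\rho^{-1}(I)$.
\item
Let $E$ be any complete discretely valued field with residue field $\kappa$, and let $t$ be a uniformizer. Then the formulas
\[\rho_E(\zeta,g)=\iota(\zeta)\rho(g),\qquad\alpha_E=\alpha_0+(t)\cdot\chi,\]
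where $(\zeta,g)\in\Zt\rtimes\GG_\kappa$, define a $P$-pair over $E$ of index $N$.
\end{enumerate}
Both properties persist under constant extensions of degree prime to $\ell$.
\end{Proposition}

\begin{proof}
We first construct $\rho$ and $\chi$. Choose a surjection $\psi:P\to\frac1f\Z/\Z$ with kernel $H$, and form the $\ell$-group
\[\widetilde P=\{(g,c)\in P\times\tfrac1{ef}\Z/\Z:\ \psi(g)=ec\}.\]
It maps onto $\omega(P)$. Let $q_0=|\FF_0|$ and $\kappa=\FF_0(u)$.
The cyclotomic character of $\kappa$ modulo $e$ takes values in $\omega(P)$, and we prescribe lifts of it to $\widetilde P$ at two places.

Let $w_0$ be a place whose degree $d$ satisfies $q_0^d\equiv\gamma\pmod N$.
On the tame quotient of $\GG_{w_0}$, send a generator of inertia to $(y,0)$ and a Frobenius element to $(\sigma,0)$.
By Definition~\ref{type}(a) this is a homomorphism, and it lifts the cyclotomic character.
Next choose $g_1\in P$ with $\psi(g_1)=1/f$, and a place $w_1\neq w_0$ whose degree $d_1$ satisfies $q_0^{d_1}\equiv\omega(g_1)\pmod e$.
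On $\GG_{w_1}$ take the unramified homomorphism that sends Frobenius to $(g_1,1/ef)$.

By Lemma~\ref{grunwald}, after a $\{w_0,w_1\}$-neutral extension these local lifts come from a homomorphism $(\rho,\chi):\GG_\kappa\to\widetilde P$.
Since $e\chi=\psi\circ\rho$ and $I\leq H$, we have (a). Moreover
\[|\chi|=ef,\qquad\chi|_{\GG_{w_0}}=0,\qquad\rho(\GG_{w_0})=\langle y,\sigma\rangle.\]

Now we construct $\alpha_0$. Give it invariant $1/n$ at $w_0$, invariant $-1/n$ at one other place, and invariant zero elsewhere.
Let $\lambda$ be the fixed field of $\rho^{-1}(I)$. It is Galois over $\kappa$, with local degree $[H:I]=n$ at $w_0$.
Since $\omega(I)=1$ it contains $\mu_e$, so $\rho:\GG_\lambda\to I\simeq\mu_e$ is the Kummer character of some $b\in\lambda^*$. Put
\[\delta=(\alpha_0)_\lambda-(b)\cdot\chi_\lambda\ \in\Br(\lambda).\]
Both terms have zero invariant at the places above $w_0$.
By Chebotarev's theorem $\chi$ has local order $ef$ at infinitely many places.
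Choose one of them, $w_2\neq w_0$, above which all invariants of $\delta$ vanish.
By Lemma~\ref{kill}, after a $\{w_0,w_2\}$-neutral extension we have $\delta=0$.
This extension preserves (a), and it is still true that
\begin{equation}\label{localfacts}
|\chi|=ef,\qquad\chi|_{\GG_{w_0}}=0,\qquad\text{and $\alpha_0$ has order $n$ at $w_0$.}
\end{equation}
The same goes for any further constant extension of degree prime to $\ell$.

It remains to prove (b). By (a), $\rho_E$ is a homomorphism.
The subgroup $\rho_E^{-1}(I)$ belongs to the unramified extension $E_\lambda$ with residue field $\lambda$,
and on this subgroup $\rho_E$ is the product of the Kummer characters of $t$ and of a unit $\tilde b$ lifting $b$.
Hence the fixed field of $\ker\rho_E$ is
\[L=E_\lambda\big((t\tilde b)^{1/e}\big).\]
Since $e\chi_\lambda=0$, over $L$ we have $(t)\cdot\chi=-(\tilde b)\cdot\chi$.
So $(\alpha_E)_L$ is the inflation of $\delta$, which is zero, and $(\rho_E,\alpha_E)$ is a pair.
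By \eqref{localfacts}, $w_0$ splits completely in $\kappa(\chi)$, so $n$ divides the index of $(\alpha_0)_{\kappa(\chi)}$.
By \eqref{indexformula} the index of $\alpha_E$ is divisible by $efn=N$, and therefore equals $N$.
\end{proof}

For $p$-groups no change of variable is needed, and the following fact is standard.

\begin{Lemma}\label{pgroups}
Let $P$ be a finite $p$-group and $\FF$ any finite field of characteristic $p$.
Then there is a $P$-pair over $\kappa=\FF(u)$ of index $|P|$ that is trivial at the place $0$.
\end{Lemma}

\begin{proof}
The maximal pro-$p$ quotient of the Galois group of a local field of characteristic $p$ is free of infinite rank.
So there are surjections $\rho_w:\GG_w\to P$ for $w=1,\infty$. Let $\rho_0$ be trivial.
We have $\HH^2(\kappa,\Z/p)=0$, and $\HH^1(\kappa,\Z/p)$ maps onto $\prod_{w=0,1,\infty}\HH^1(\kappa_w,\Z/p)$
by Artin--Schreier theory and weak approximation.
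The induction in Lemma~\ref{grunwald} therefore gives, over $\kappa$ itself, a homomorphism $\rho$ with these three restrictions.
Take $\alpha$ with invariants $1/|P|$ at $1$, $-1/|P|$ at $\infty$, and zero elsewhere.
\end{proof}

\section{Sylow Subgroups of Admissible Groups}

Here we prove the necessity of the criterion, with no restriction on $|G|$ or on $\car K$.

\begin{Theorem}\label{necessary}
Assume \eqref{setup}. If $G$ is $F$-admissible and $\ell\neq p$, then the Sylow $\ell$-subgroups of $G$ have type $q_F$.
\end{Theorem}

\begin{proof}
Let $L/F$ be a $G$-Galois extension that splits a class $\alpha$ of index $|G|$.
Let $P$ be a Sylow $\ell$-subgroup, and put $F'=L^P$. Over $F'$ we obtain a $P$-pair $(\rho,\alpha)$ of index $|P|$.
Choose a model $X'$ of $F'$ that maps to $X$, and on which the union of the closed fiber and the branch divisor of $L/F'$ has normal crossings.
The residue field of every closed point of $X'$ has order a power of $q_F$.

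By \eqref{patching}(c) there is a point $\xi$ of the closed fiber such that $\alpha$ has index $|P|$ over $E=F'_\xi$.
In particular $\rho(\GG_E)=P$.

Suppose $\xi$ is a closed point. Choose regular parameters $t,s$ at $\xi$ such that $t$ defines a component of the closed fiber
and the branch divisor is locally contained in $ts=0$.
By Abhyankar's lemma \cite[2.3.2]{GM71}, $\rho$ factors through the group $\Pi_\xi$ of Lemma~\ref{local}.
Let $x,y$ be the images of generators of the two factors $\Zt$, and let $\sigma$ be the image of Frobenius.
Then Definition~\ref{type} holds with $H=P$ and $\gamma=|\kappa(\xi)|$, or with $\gamma=1$ if $x=y=1$.

Now suppose $\xi$ is a generic point. Then $E$ is complete with a global residue field $\kappa$,
and we view $\rho$ as a homomorphism on $\Zt\rtimes\GG_\kappa$.
Let $x$ generate $I=\rho(\Zt)$, let $e=|I|$, and let $\lambda/\kappa$ be the residue extension of $LE/E$.
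The group $P$ acts on $I$ through the cyclotomic character of $\kappa$.
Its values are powers of $q_F$, since this is so on Frobenius elements. This gives Definition~\ref{type}(c).

Write $\alpha_E=\alpha_0+(t)\cdot\chi$. Put $\kappa'=\kappa(\chi)$ and $H=\rho(\Zt\rtimes\GG_{\kappa'})$.
Then $H$ is normal in $P$ with cyclic quotient, and $H/I$ is the Galois group of $\lambda\kappa'/\kappa'$.
Since $LE$ splits $\alpha$, the character $e\chi$ vanishes over $\lambda$. Therefore
\[[P:H]=[\lambda\cap\kappa':\kappa]\geq|e\chi|\geq|\chi|/e.\]
Together with \eqref{indexformula} this gives
\[\ind\big((\alpha_0)_{\kappa'}\big)=|P|/|\chi|\geq|H/I|.\]
On the other hand, over the unramified extension $E'$ with residue field $\kappa'$ the class $\alpha$ equals $\alpha_0$.
As $LE'$ splits it, the residue field $\lambda\kappa'$ splits $\alpha_0$.

By \eqref{conventions} there is a place $w$ of $\kappa'$ at which the invariant of $\alpha_0$ has order at least $|H/I|$.
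The local degree of $\lambda\kappa'$ at $w$ must then be $|H/I|$, so $H=I\cdot\rho(\GG_w)$.
The group $\rho(\GG_w)$ is generated by the image $y$ of a generator of tame inertia and the image $\sigma$ of a Frobenius element.
Let $\gamma$ be the order of the residue field of $w$, a power of $q_F$. Then $\sigma y\sigma^{-1}=y^\gamma$.
The cyclotomic character is trivial on inertia and takes the value $\gamma$ on Frobenius,
so $y$ commutes with $x$ and $\sigma x\sigma^{-1}=x^\gamma$. Thus $P$ has type $q_F$.
\end{proof}

\section{Admissible Groups}

\begin{Theorem}\label{main}
Let $K$ be a nonarchimedean local field of residue characteristic $p$, and let $F$ be the function field of a curve over $K$.
Let $G$ be a finite group. If $\car K=0$, assume that $p$ does not divide $|G|$.
Then $G$ is $F$-admissible if and only if for every prime $\ell\neq p$ its Sylow $\ell$-subgroups have type $q_F$.
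\end{Theorem}

\begin{proof}
Necessity is Theorem~\ref{necessary}. For the converse we construct the data of Theorem~\ref{glue} on a blowup of a model $X$.
Fix a prime $\ell\neq p$ dividing $|G|$ and a Sylow $\ell$-subgroup $P$, and use the notation of \eqref{typedata} with $q=q_F$.

{\it The constant field.}
By the definition of $q_F$ there is a closed point $z_\ell\in X$ with $|\kappa(z_\ell)|=q_F^r$ and $r$ prime to $\ell$.
Let $a$ be the order of $q_F$ modulo $\ell$. Then $q_F^{ra}$ generates the cyclic $\ell$-group $\Gamma$,
so $q_F^{ra\ell^j}$ generates $\Gamma_P$ for some $j\geq0$.
Let $\FF_0\supset\kappa(z_\ell)$ be the field of this order.

{\it The two lines.}
Proposition~\ref{inner} gives $\rho,\chi,\alpha_0$ over a rational function field $\kappa_1$ with constant field $\FF\supset\FF_0$.
After enlarging $\FF$ by an extension of degree prime to $\ell$, there is a rational place $z$ of $\kappa_1$ at which
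$\rho$ and $\chi$ are unramified and $\alpha_0$ has invariant zero.
Let $\rho_z$ and $\chi_z$ be the induced homomorphisms on $\GG_\FF$. Over the local field $\FF((u))$ consider
\begin{equation}\label{nodepair}
(\zeta,g)\longmapsto\iota(\zeta)\rho_z(g),\qquad(u)\cdot\chi_z.
\end{equation}
By Proposition~\ref{inner}(a) the first formula defines a homomorphism $\Zt\rtimes\GG_\FF\to P$.
The fixed field of its kernel has ramification index $e$, and its residue field is the fixed field of $\rho_z^{-1}(I)$.
Again by Proposition~\ref{inner}(a), $(u)\cdot\chi_z$ has zero residue over this local field, and so splits there.
Thus \eqref{nodepair} is a $P$-pair.

By Proposition~\ref{outer} there is a $P$-pair over a $\{0,\infty\}$-neutral extension $\kappa_2$ of $\FF(u)$
that restricts to \eqref{nodepair} at $0$ and is trivial at $\infty$.
The places $0$ and $\infty$ of $\kappa_2$ are rational, and $u$ is a uniformizer at $0$.
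By making constant extensions of degree prime to $\ell$ we may assume that $\kappa_1$ and $\kappa_2$ have the same constant field,
which we again call $\FF$, and that $\FF$ is as large as we like.

{\it The model.}
Blow up each of the points $z_\ell$. For each $\ell$ choose a closed point with residue field $\FF$ on the exceptional line over $z_\ell$.
Since the fields $\FF$ are large, we may take these points to be distinct and nonsingular on the reduced closed fiber.
Blowing up the point chosen for $\ell$ gives a component $C_2\simeq\PP^1_\FF$ that meets the rest of the fiber in one rational point $\infty$.
Blowing up another rational point of $C_2$ gives a component $C_1\simeq\PP^1_\FF$ that meets only $C_2$, at a rational point $z$.
The chains $C_1\cup C_2$ belonging to different primes are disjoint.

Identify $\kappa(C_1)$ with $\kappa_1$ over $\FF$, so that the node $z$ is the place $z$.
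Identify $\kappa(C_2)$ with $\kappa_2$ over $\FF$, so that the nodes $z$ and $\infty$ are the places $0$ and $\infty$.
Units of the local ring of $C_2$ at $z$ lift to the model, so $C_1$ has a local equation $t$ at $z$ whose restriction to $C_2$ is $u$.

{\it The local pairs.}
Over $F_{\eta_1}$ take the pair of Proposition~\ref{inner}(b) with uniformizer $t$.
Over $F_{\eta_2}$ take the unramified pair inflated from $\kappa_2$.
The prime-to-$p$ roots of $1$ and $t$ define a surjection $\GG_{F_z}\to\Zt\rtimes\GG_\FF$.
Over $F_z$ take the inflation of \eqref{nodepair} along this surjection; its Brauer class is $(t)\cdot\chi_z$.

Over $F_{1,z}$ the last pair agrees with the first, because $\rho$ and $\chi$ are unramified at $z$ and $\alpha_0$ vanishes there.
In $F_{2,z}$ the element $t$ is a unit with residue $u$.
So over $F_{2,z}$ the last pair is the unramified pair inflated from \eqref{nodepair}, and it agrees with the second.
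The pair on $C_2$ is trivial over $F_{2,\infty}$.
We do this for every $\ell$, and put the trivial pair on all other components and at all other singular points.

If $p$ divides $|G|$, then $\car K=p$ and we add one more closed point $z'$, nonsingular on the reduced closed fiber and outside the chains.
Its completed local ring is $\FF'[[s',t']]$, where $\FF'=\kappa(z')$ and $t'$ defines the reduced closed fiber.
Put $u'=t'/s'$. Apply Lemma~\ref{pgroups} to a Sylow $p$-subgroup over $\FF'(u')$, and restrict the resulting pair to $F_{z'}$.
The completion of $F_{z'}$ along $t'=0$ contains $\FF'((u'))$, so the pair is trivial there, as required.
Since $F_{z'}\subset\FF'(u')((s'))$, its index over $F_{z'}$ is still the order of the Sylow $p$-subgroup.

By Theorem~\ref{glue} all of these come from one $G$-pair over $F$.
For each prime dividing $|G|$, it restricts over some extension field to a pair whose index is the order of the corresponding Sylow subgroup.
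Hence its index is $|G|$, and $G$ is $F$-admissible by \eqref{pairs}.
\end{proof}

\begin{Corollary}\label{families}
Let $F$ and $G$ be as in Theorem~\ref{main}, and let $P_\ell$ denote a Sylow $\ell$-subgroup of $G$.
\begin{enumerate}[\rm a)]
\item
If for each $\ell\neq p$ the group $P_\ell$ is metacyclic, abelian of rank at most four, or of order at most $\ell^4$, then $G$ is $F$-admissible.
\item
If $G$ is abelian, then it is $F$-admissible if and only if each $P_\ell$ with $\ell\neq p$ has rank at most four.
\item
Suppose the exponent of each $P_\ell$ with $\ell\neq p$ divides $q_F-1$. Then $G$ is $F$-admissible if and only if each such $P_\ell$ has an
abelian normal subgroup $H$ with cyclic quotient, and a central element $x\in H$ such that $H/\langle x\rangle$ is generated by two elements.
\end{enumerate}
\end{Corollary}

\begin{proof}
The condition in (c) is Definition~\ref{type} with $\gamma=\gamma'=1$. It therefore implies type $q_F$ in general,
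and is equivalent to it under the hypothesis of (c).
It holds for metacyclic groups, with $H$ cyclic and $x=1$, and for abelian groups of rank at most four.
A nontrivial group of order at most $\ell^4$ has a nontrivial abelian normal subgroup $H$ of index at most $\ell$ and order at most $\ell^3$.
Any central element $x\neq1$ of the group that lies in $H$ then satisfies the condition. This proves (a) and (c).
A group of type $q_F$ is generated by four elements, which gives (b).
\end{proof}

\begin{Corollary}\label{wieferich}
Let $\ell\neq p$ be an odd prime, and let
\[M=\langle a,b\mid a^{\ell^2}=b^\ell=1,\ bab^{-1}=a^{1+\ell}\rangle.\]
Then $M\times M$ is $\Q_p(t)$-admissible if and only if $p^{\ell-1}\not\equiv1\pmod{\ell^2}$.
\end{Corollary}

\begin{proof}
Here $q_F=p$. If $p^{\ell-1}\not\equiv1\pmod{\ell^2}$, then every class modulo $\ell^2$ that is $1$ modulo $\ell$ contains an allowed integer.
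Definition~\ref{type} then holds with $x=(a,1)$, $y=(1,a)$, $\sigma=(b,b)$, and $\gamma\equiv1+\ell$.

Otherwise all allowed integers are $1$ modulo $\ell^2$, which is the exponent of $M$.
If $M\times M$ had type $p$, it would have an abelian normal subgroup $H$ with cyclic quotient.
The image of $H$ in $(M/Z(M))^2\simeq(\Z/\ell)^4$ would have rank at least three.
But each projection of $H$ to $M$ is abelian, so its image in $M/Z(M)$ has rank at most one. This is a contradiction.
\end{proof}

The series $M\times M\supset\langle a\rangle\times M\supset\langle a\rangle\times1$ satisfies the necessary condition of \cite{RS13} for every $p$.
That condition is therefore not sufficient, for example when $p=19$ and $\ell=3$.

\begin{Remark}\label{wild}
The hypothesis on $|G|$ in characteristic zero cannot be dropped.
Let $K$ be a $p$-adic field of degree $m$, let $F=K(t)$, and suppose a $(\Z/p)^r$-extension $L/F$ splits a class $\alpha$ of index $p^r$.
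At each closed point of $\PP^1_K$ the ramification index of $L$ divides $p$, and the residue extension has exponent dividing $p$.
So $p^2\alpha$ has no residues, and lies in $\Br(K)$.
This constant class is split by the residue field of $L$ at an unramified rational point.
That field is an elementary abelian $p$-extension of $K$, so its degree divides $p^{m+2}$.
Thus the period of $\alpha$ divides $p^{m+4}$.
Over the function field of a $p$-adic curve the index divides the square of the period, also for $p$-primary classes \cite{PS14}.
Hence $r\leq2m+8$.
By contrast, when $\car K=p$ every $p$-group is $F$-admissible by Theorem~\ref{main}.
\end{Remark}

\end{document}
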